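\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{construction}[proposition]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
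\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}

\title{Bounded average ranks in families of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a criterion, in terms of a graph of vanishing cycles, for the Bloch--Kato Selmer groups in a family of $\ell$-adic Galois representations to have bounded average dimension.
We verify it for the Dwork family of every odd prime degree and for odd-dimensional intersections of diagonal quadrics.
In particular, the $5$-adic Selmer group of the mirror of the quintic threefold $z_1^5+\cdots+z_5^5=tz_1\cdots z_5$ has bounded average dimension as $t$ runs over the integers.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results}

Let $X$ be a projective variety of odd dimension $n=2m-1$ over a number field $k$, let $\ell$ be a prime, and put $V_\ell(X)=H^n(X_{\bar k},\Q_\ell(m))$.
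For an $\ell$-adic representation $V$ of $G_k$, write
\[ \rk(k,V)=\dim H^1(G_k,V) \]
for the dimension of its continuous cohomology.
This is an upper bound for the dimension of the Bloch--Kato Selmer group $H^1_f(k,V)$.
If $X$ is smooth, there is an Abel--Jacobi map
\begin{equation}\label{eq_AJ}
\mathrm{CH}^m(X)_{\mathrm{hom}}\otimes\Q_\ell\longrightarrow H^1(G_k,V_\ell(X))
\end{equation}
on homologically trivial cycles \cite{Jannsen}.
The conjectures of Beilinson, Bloch and Kato \cite{Bloch,BK} predict that it is an isomorphism onto $H^1_f$, and that the dimension of this space is the central order of vanishing of the $L$-function of $H^n(X)$.
For a curve with a rational point, the source of \eqref{eq_AJ} has dimension equal to the Mordell--Weil rank of the Jacobian.

Is the rank bounded on average when $X$ varies in a family?
For elliptic curves this is a theorem of Bhargava and Shankar \cite{BS}. It is also known for a number of other families of abelian varieties \cite{BG,KS}, and for many families of twists \cite{HB,Smith,KPS}.
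For a general one-parameter family it is open even for elliptic curves, where there are bounds conditional on the Riemann hypothesis \cite{Michel}.
For Calabi--Yau threefolds the Beilinson--Bloch conjecture has been tested numerically (see e.g.\ \cite{Golyshev}), but we know of no non-isotrivial family for which the average rank has been bounded.
Counting primes of bad reduction gives only $O(\log\log B)$ for the average over parameters of size at most $B$.

In this paper we settle the question for several such families.
Let $\ell$ be an odd prime, and consider the Dwork hypersurfaces
\begin{equation}\label{eq_Dwork}
X_t\colon z_1^\ell+\cdots+z_\ell^\ell=t\,z_1\cdots z_\ell
\end{equation}
in $\PP^{\ell-1}$.
If $t^\ell\ne\ell^\ell$, then $X_t$ is a smooth Calabi--Yau variety of dimension $\ell-2$.
The group scheme $\Gamma=\{(\zeta_i)\in\mu_\ell^\ell:\prod\zeta_i=1\}/\mu_\ell$ acts on it.
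The representation $V_\ell(X_t)^\Gamma$ has dimension $\ell-1$ and pairwise distinct Hodge--Tate weights, and the monodromy of this family is Zariski dense in the symplectic group \cite{HSBT}.
When $\ell=5$, it is the middle cohomology of the mirror quintic.

\begin{theorem}\label{thm_mirror}
Let $\ell$ be an odd prime. There is a constant $C$ such that for all $B\ge1$,
\[ \sum_{t\in\Z,\ |t|\le B,\ t\ne\ell}\rk\big(\Q,V_\ell(X_t)^\Gamma\big)\le CB. \]
\end{theorem}

When the parameter runs over the cyclotomic integers, we can treat the whole middle cohomology.

\begin{theorem}\label{thm_full}
Let $\ell$ be an odd prime and $K=\Q(\zeta_\ell)$.
Order the elements $t=\sum_{i=0}^{\ell-2}x_i\zeta_\ell^i$ of $\Z[\zeta_\ell]$ with $t^\ell\ne\ell^\ell$ by $\max|x_i|$.
Then the average of $\rk(K,V_\ell(X_t))$ is bounded.
\end{theorem}

Our third result concerns families over $\Q$ in every odd dimension.

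\begin{theorem}\label{thm_quadrics}
Let $n\ge1$ be odd. Order integer matrices by the largest absolute value of an entry.
\begin{enumerate}
\item Let $d\ge2$. For an integer $d\times(n+d+1)$ matrix $Q=(q_{ij})$ with nonzero maximal minors, let $X_Q\subset\PP^{n+d}$ be the smooth intersection of the $d$ quadrics $\sum_jq_{ij}z_j^2=0$. Then the average of $\rk(\Q,V_2(X_Q))$ is bounded.
\item Let $s\ge n+3$ be even. For an integer $s\times(n+1)$ matrix $L$ with nonzero maximal minors, whose rows are the linear forms $L_1,\dots,L_s$, let $Y_L$ be the double cover $w^2=L_1\cdots L_s$ of $\PP^n$. Then the average of $\rk(\Q,V_2(Y_L))$ is bounded.
\end{enumerate}
\end{theorem}

The variety $X_Q$ is Calabi--Yau if $d=n+1$, and of general type if $d>n+1$.
For $(n,s)=(3,8)$, the varieties $Y_L$ resolve to the nine-dimensional family of Calabi--Yau threefolds studied in \cite{GSSZ}.

In all three theorems we also show that the parameters of rank at least $r$ have upper density $O(r^{-cr})$, for some $c>0$.
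The same bounds follow for the Bloch--Kato Selmer groups, and for the $\Q_\ell$-span of the Abel--Jacobi classes of algebraic cycles.
They apply to the Chow groups themselves only if \eqref{eq_AJ} is injective, which is not known.
We do not compute the constants. Our argument is specific to the indicated prime $\ell$, and in Theorems \ref{thm_mirror} and \ref{thm_full} it uses that $t$ is integral.

\subsection{Methods}

We perform an $\ell$-descent on a lattice $T$ for which the geometric monodromy acts trivially on the residual representation $M$.
For the Dwork family, $T$ is the lattice spanned by the vanishing cycles.
On the $\Gamma$-invariant part their intersection numbers are the binomial coefficients $\pm\binom{\ell}{j}$ with $0<j<\ell$, and each of these is divisible by $\ell$ exactly once.
(Congruence properties of the monodromy of the quintic were studied in \cite{CYY}.)
The rank is then at most the dimension of a Selmer group inside the fixed group $H^1(G_\Q,M)$, and only the local conditions vary with the parameter.

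The analytic input is a theorem of Koymans and Smith \cite{KS}, which builds on \cite{HB,Smith,KPS}.
It says that such Selmer groups are, on average, not much larger than the largest Tamagawa ratio of a submodule of $M$.
Koymans and Smith apply it to abelian varieties and class groups. The closest earlier result to Theorem \ref{thm_mirror} is their \cite[Theorem 1.7]{KS}, on elliptic curves with $3$-torsion $\Z/3\Z\oplus\mu_3$, which corresponds to $\ell=3$.

This does not by itself bound the rank, because Tamagawa ratios can be unbounded on a set of positive density (as in \cite{KLO}), and $M$ can have very many submodules.
Our main observation is that all of these ratios are controlled by a single graph.
Its vertices are the geometric components of the discriminant, and two are joined when the corresponding vanishing cycles pair nontrivially in $M$.
The components that increase the Tamagawa ratio of a submodule form an independent set, and each of their neighbours decreases it.
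So the average rank is bounded as soon as every Galois-stable independent set is outweighed by its neighbours, where weights measure densities of primes.

For the Dwork family the graph is complete.
Theorem \ref{thm_mirror} comes down to the inequality $\frac12<1$, in which $\frac12$ is the density of primes that split the tangent cone at the node $(1:\cdots:1)$ of $X_\ell$.
For Theorem \ref{thm_quadrics} we avoid computing intersection numbers: symmetry shows that the graph is regular, and a relation in the monodromy group shows that each edge lies in a triangle.

\subsection{Organization}

In \S\ref{sec_KS}, we state the theorem of Koymans and Smith.
In \S\ref{sec_nodal}, we define nodal families, determine their local conditions, and prove the criterion (Theorem \ref{thm_criterion}).
In \S\ref{sec_Dwork} and \S\ref{sec_arr}, we study the monodromy of the Dwork family and of hyperplane arrangements.
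The three theorems above are deduced in \S\ref{sec_proofs}.

\section{Selmer groups of a fixed Galois module}\label{sec_KS}

For each place $v$ of $\Q$, fix a decomposition group $G_v\subset G_\Q$.
For a prime $p$, write $I_p\subset G_p$ for the inertia group and $\Fr_p$ for a lift of Frobenius.
Let $M$ be a finite $\F_\ell[G_\Q]$-module, and let $\Sigma$ be a finite set of places containing $\infty$, $\ell$ and the primes at which $M$ is ramified.

A \emph{system of local conditions} is a collection $\sL=(\sL_p)_{p\notin\Sigma}$, where each $\sL_p$ is either a subgroup of $H^1(G_p,M)$ or the symbol $\emptyset$, and $\sL_p=H^1_\ur(G_p,M)$ for all but finitely many $p$.
Put $\Sigma(\sL)=\Sigma\cup\{p:\sL_p=\emptyset\}$ and
\[ \Sel(\sL)=\{\xi\in H^1(G_\Q,M):\xi|_{G_p}\in\sL_p\text{ for all }p\notin\Sigma(\sL)\}. \]
Let $W\subset M$ be a $G_\Q$-submodule.
Define $\sL_v(W)\subset H^1(G_v,W)$ to be the preimage of $\sL_v$ if $v\notin\Sigma(\sL)$, and the preimage of $0\in H^1(G_v,M)$ otherwise. Set
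\[ \cT(\sL,W)=\frac{\#H^0(G_\Q,M)}{\#H^0(G_\Q,W^*(1))\cdot\#H^0(G_\Q,M/W)}\prod_v\frac{\#\sL_v(W)}{\#H^0(G_v,W)},\qquad \cT(\sL)=\max_W\cT(\sL,W). \]

For $p\notin\Sigma$, let $\bar G_p\cong\Z/\ell\Z\rtimes\widehat\Z$ be the quotient of $G_p$ by the kernel of $I_p\to\mu_\ell$, so that $H^1(G_p,M)=H^1(\bar G_p,M)$.
Two pairs $(p,\sL_p)$ and $(q,\sL_q)$, with $\sL_p$ and $\sL_q$ subgroups, are \emph{weakly equivalent} if there are an isomorphism $\iota\colon\bar G_p\to\bar G_q$ and an element $\sigma\in G_\Q$ such that $\sigma g=\iota(g)\sigma$ on $M$ for all $g\in\bar G_p$, and such that the induced isomorphism of cohomology groups identifies $\sL_p$ with $\sL_q$.

The following is \cite[Theorem 2.7]{KS} with trivial weight function.

\begin{theorem}[Koymans--Smith]\label{thm_KS}
Let $(\sL_x)_{x\in\mathcal X}$ be a family of systems of local conditions.
Let $h\colon\mathcal X\to\mathbb R_{\ge0}$ be a function such that the sets $\mathcal X_H=\{x:h(x)\le H\}$ are finite, and such that $h(x)$ is at least the product of the primes $p$ with $p\in\Sigma$ or $\sL_{x,p}\ne H^1_\ur(G_p,M)$.
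Suppose that there are constants $c,C>0$ and, for each $p\notin\Sigma$, a nonnegative function $\nu_p$ on the set of possible local conditions at $p$, with the following properties.
\begin{enumerate}
\item We have $\sum_p\nu_p(\emptyset)<\infty$. For all $H>10$, all squarefree $q\le H^c$ prime to $\Sigma$, and all $(\sL_p)_{p\mid q}$, the proportion of $x\in\mathcal X_H$ with $\sL_{x,p}=\sL_p$ for every $p\mid q$ differs from $\prod_{p\mid q}\nu_p(\sL_p)$ by at most $H^{-c}$.
\item If $\sL_p\ne H^1_\ur(G_p,M)$, then $\nu_p(\sL_p)\le C/p$.
\item For each weak equivalence class, the sum of $\nu_p(\sL_p)$ over the members $(p,\sL_p)$ with $p\le H$ is either bounded, or at least $-1+c\log\log H$ for all $H>10$.
\end{enumerate}
Then there is a constant $C'>0$ such that for all $\kappa\ge0$ and $H>100$,
\[ \sum_{x\in\mathcal X_H}\left(\frac{\#\Sel(\sL_x)}{\cT(\sL_x)}\right)^\kappa\le\exp\exp(C'\kappa)\cdot\#\mathcal X_H. \]
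\end{theorem}

\section{Nodal families}\label{sec_nodal}

\subsection{Basic definitions}

Let $E/\Q_\ell$ be a finite totally ramified extension, with $E=\Q_2$ if $\ell=2$.
Let $\cO$ be its ring of integers and $\lambda$ a uniformizer.
An element of a free $\cO$-module is \emph{primitive} if it is nonzero modulo $\lambda$, and a bar denotes reduction modulo $\lambda$.
For a vector $\delta$ and a linear form $\phi$, we write $\delta\otimes\phi$ for the map $v\mapsto\phi(v)\delta$.

Let $\Delta\in\Z[x_1,\dots,x_N]$ be nonconstant and squarefree over $\Q$.
Let $D\subset\A^N_{\Z[1/\ell]}$ be its zero scheme, $U$ the complement of $D$, and $\cC$ the set of irreducible components of $D_{\bar\Q}$.
Let $\cG$ be the absolute Galois group of $\Q(x_1,\dots,x_N)$, and let $\cG^{\mathrm{geo}}=\ker(\cG\to G_\Q)$.
Each $c\in\cC$ defines a valuation of $\bar\Q(x_1,\dots,x_N)$.
Extending it to an algebraic closure, we obtain inertia and decomposition groups $I_c\subset Z_c\subset\cG$, well defined up to conjugation by $\cG^{\mathrm{geo}}$, with $I_c\cong\widehat\Z(1)$.

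\begin{definition}\label{def_nodal}
Let $\TT$ be a lisse sheaf of free $\cO$-modules on $U$, with generic stalk $T$, and put $M=T/\lambda T$.
We call $\TT$ a nodal family if the following conditions hold.
\begin{enumerate}
\item[(N1)] The sheaf $\TT\otimes E$ is pure of weight $-1$.
\item[(N2)] The group $\cG^{\mathrm{geo}}$ acts trivially on $M$, and $G_\Q$ acts on $M$ through a group of order prime to $\ell$.
\item[(N3)] For each $c\in\cC$, a generator of $I_c$ acts on $T$ as $1+a_c\,\delta_c\otimes\phi_c$, where $a_c\ne0$, the elements $\delta_c\in T$ and $\phi_c\in T^*$ are primitive, and $\phi_c(\delta_c)=0$. If $\ell=2$, then $a_c\in2\Z_2^\times$.
\item[(N4)] For each $c\in\cC$, the character $\eta_c$ by which $Z_c$ acts on $T/\ker\phi_c$ takes values in $\{\pm1\}$.
\end{enumerate}
\end{definition}

By (N2), we have $a_c\in\lambda\cO$, and the lines spanned by $\bar\delta_c$ and $\bar\phi_c$ depend only on $c$.
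Their formation is $G_\Q$-equivariant.
We make $\cC$ into a graph by joining $c$ and $c'$ when $\bar\phi_c(\bar\delta_{c'})$ and $\bar\phi_{c'}(\bar\delta_c)$ are both nonzero.
Define the weight of a $G_\Q$-orbit $o\subset\cC$ by
\[ w(o)=\begin{cases}1&\text{if $\ell=2$, or if $\eta_c$ is trivial for $c\in o$},\\ 1/2&\text{otherwise},\end{cases} \]
and extend $w$ additively to $G_\Q$-stable subsets of $\cC$.
For $P\subset\cC$, let $\partial P$ be the set of vertices joined to some vertex of $P$. The set $P$ is \emph{independent} if $P\cap\partial P$ is empty.
We say that $\TT$ is \emph{expanding} if
\[ w(\partial P)>w(P)\quad\text{for every nonempty $G_\Q$-stable independent set }P\subset\cC. \]

Let $\cF$ be the set of $x\in\Z^N$ with $\Delta(x)\ne0$, and let $\cF(B)$ be the subset where $\max|x_i|\le B$.
For $x\in\cF$, the stalk $T_x$ is a $G_\Q$-module, and (N2) identifies $T_x/\lambda T_x$ with $M$.
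Put $V_x=T_x\otimes E$.

\begin{theorem}\label{thm_criterion}
Let $\TT$ be an expanding nodal family.
Then the average of $\rk(\Q,V_x)$ over $\cF(B)$ is bounded as $B\to\infty$.
Moreover, there is a constant $c_0>0$ such that the set of $x\in\cF$ with $\rk(\Q,V_x)\ge r$ has upper density $O(r^{-c_0r})$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Local conditions}

Let $F=\Q(M,\mu_\ell)$, and let $\Sigma$ consist of $\infty$, $\ell$ and the primes that ramify in $F$.
From now on we invert the primes in $\Sigma$.
An orbit $o\subset\cC$ corresponds to an irreducible component $D_o$ of $D$, which is an integral scheme of dimension $N$, flat over $\Z$.
If $c\in o$, then $Z_c/I_c$ is the absolute Galois group of the function field of $D_o$.
Restriction to $F$ and the character $\eta_c$ define a homomorphism
\[ \rho_o\colon Z_c/I_c\to\Gal(F/\Q)\times\{\pm1\}. \]
Choose a dense open subscheme $Y_o\subset D_o$ over which $\rho_o$ is unramified and on which the partial derivatives of $\Delta$ have no common zero.
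The $Y_o$ are pairwise disjoint, and they contain all but $O(p^{N-2})$ of the points of $D(\F_p)$.
A point $y\in Y_o(\F_p)$ has a Frobenius conjugacy class in the image of $\rho_o$. Let $\eta(y)\in\{\pm1\}$ be its second component.

We say that a prime $p\notin\Sigma$ is \emph{nodal of type $o$} for $x\in\cF$ if $\ord_p\Delta(x)=1$ and the reduction of $x$ modulo $p$ lies in $Y_o$.
Let $\tau_p\in I_p$ lift a generator of tame inertia.

\begin{lemma}\label{lem_local}
Let $y\in Y_o(\F_p)$. There is a component $c=c(y)\in o$ such that the following holds whenever $x\in\cF$ reduces to $y$ and $\ord_p\Delta(x)=1$.
\begin{enumerate}
\item The module $T_x$ is tamely ramified at $p$, and $\tau_p$ acts as $1+a\,\delta\otimes\phi$. Here $a\in a_c\cO^\times$, and $\delta$ and $\phi$ reduce to $\bar\delta_c$ and $\bar\phi_c$.
\item The group $G_p$ acts on $T_x/\ker\phi$ by the unramified character $\Fr_p\mapsto\eta(y)$.
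\item We have $H^1(G_p,V_x)=0$.
\end{enumerate}
The Frobenius class of $y$ determines the pair $(\Fr_p|_F,c(y))$ up to the action of $G_\Q$.
\end{lemma}

\begin{proof}
Let $R$ be the henselization of the local ring of $\A^N_\Z$ at $y$, and let $\Pi_y$ be the fundamental group of $R[1/\Delta]$.
The ring $R/(\Delta)$ is regular, with fraction field of characteristic $0$.
By Abhyankar's lemma \cite[XIII, 5.2 and 5.3]{SGA1}, the universal cover of $R[1/\Delta]$ is obtained by extending the residue field and adjoining the roots of $\Delta$ of order prime to $p$.
Hence each of the following groups maps onto $\Pi_y$, with its inertia group mapping onto $\ker(\Pi_y\to G_{\F_p})$:
\begin{itemize}
\item a decomposition group at the prime $(\Delta)$ of $R$;
\item the group $G_p$, by means of the point $x$;
\item a decomposition group at $y$ on a line in $\A^N_{\F_p}$ that meets $D$ transversally at $y$.
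\end{itemize}
Embed the fraction field of $R$ in the algebraic closure of $\Q(x_1,\dots,x_N)$, compatibly with the choice of $G_p$.
The first group is then a subgroup of $Z_c$ containing $I_c$, for some $c\in o$ that does not depend on $x$.
An element of this subgroup lifting the Frobenius of $\F_p$ represents the Frobenius class of $y$, and acts on $F$ as $\Fr_p$.
Comparing the first two groups gives (1), (2) and the last assertion.

Apply \cite[1.8.1]{WeilII} to the third group.
By (N1), the inertia invariants in $V_x$ and in $V_x^*(1)$ have weights at most $-1$.
So $H^0(G_p,V_x)=H^0(G_p,V_x^*(1))=0$, and (3) follows from local duality and the local Euler characteristic formula.
\end{proof}

We call $y$, or a nodal prime at which $x$ reduces to $y$, \emph{active} if $\eta(y)=1$ or $\ell=2$.
In that case the linear form $\bar\phi_{c(y)}$ is $G_p$-invariant, so the following conditions on a cocycle depend only on its class.

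\begin{construction}\label{con_L}
Let $y\in Y_o(\F_p)$ and $c=c(y)$. Define a subgroup $\sL_y\subset H^1(G_p,M)$ by
\[ \sL_y=\begin{cases}
\{\xi:\xi(\tau_p)\in\F_\ell\bar\delta_c\text{ and }\bar\phi_c\circ\xi=0\}&\text{if }\eta(y)=1,\\
\{\xi:\xi(\tau_p)=\bar\phi_c(\xi(\Fr_p))\bar\delta_c\}&\text{if }\eta(y)=-1\text{ and }\ell=2,\\
H^1_\ur(G_p,M)&\text{if }\eta(y)=-1\text{ and }\ell\ne2.
\end{cases} \]
For $x\in\cF$ and $p\notin\Sigma$, let $\sL_{x,p}=H^1_\ur(G_p,M)$ if $p\nmid\Delta(x)$, let $\sL_{x,p}=\sL_y$ if $p$ is nodal for $x$ and $x$ reduces to $y$, and let $\sL_{x,p}=\emptyset$ otherwise.
\end{construction}

\begin{proposition}\label{prop_descent}
For every $x\in\cF$ we have $\dim_EH^1(G_\Q,V_x)\le\dim_{\F_\ell}\Sel(\sL_x)$.
\end{proposition}

\begin{proof}
Reduction embeds $H^1(G_\Q,T_x)/\lambda$ in $H^1(G_\Q,M)$.
It is enough to show that the image lies in the finite group $\Sel(\sL_x)$.
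Indeed, by \cite[\S2]{Tate} the $\cO$-module $H^1(G_\Q,T_x)$ is then finitely generated, and its tensor product with $E$ is $H^1(G_\Q,V_x)$.

Let $\xi$ be a cocycle with values in $T_x$, and let $p\notin\Sigma(\sL_x)$.
We have $H^1(G_p,V_x)=0$, by purity if $p\nmid\Delta(x)$ and by Lemma \ref{lem_local} if $p$ is nodal.
So there is a vector $v\in V_x$ with $\xi(g)=(g-1)v$ for all $g\in G_p$.
If $p\nmid\Delta(x)$, this shows that $\xi$ is unramified at $p$.
If $p$ is nodal, then in the notation of Lemma \ref{lem_local},
\[ \xi(\tau_p)=a\,\phi(v)\,\delta,\qquad \phi(\xi(\Fr_p))=(\eta(y)-1)\,\phi(v). \]
As $\delta$ is primitive, $\xi(\tau_p)$ lies in $\cO\delta$.
If $\eta(y)=1$, then $\phi\circ\xi=0$ on $G_p$.
If $\eta(y)=-1$, then
\[ \xi(\tau_p)=-\tfrac a2\,\phi(\xi(\Fr_p))\,\delta, \]
where $a/2$ is a unit if $\ell=2$ and is divisible by $\lambda$ otherwise.
In all cases $\bar\xi|_{G_p}\in\sL_y$.
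\end{proof}

Let $\omega_o(x)$ be the number of active nodal primes of type $o$ for $x$.
For a $G_\Q$-submodule $W\subset M$ and $c\in\cC$, put
\[ \epsilon_c(W)=\mathbf 1\{\bar\delta_c\in W\}-\mathbf 1\{\bar\phi_c(W)\ne0\}\in\{-1,0,1\}. \]
This depends only on the orbit $o$ of $c$, so we may write it as $\epsilon_o(W)$.

\begin{proposition}\label{prop_ratio}
We have $\cT(\sL_x,W)\le\#M\cdot\ell^{f_W(x)}$, where $f_W(x)=\sum_o\epsilon_o(W)\,\omega_o(x)$.
\end{proposition}

\begin{proof}
The global factor in $\cT(\sL_x,W)$ is at most $\#M$.
By (N2), $W$ is a direct summand of $M$.
So $\sL_{x,v}(W)=0$ for $v\in\Sigma(\sL_x)$, and the factors at these places are at most $1$.
If $\sL_{x,p}=H^1_\ur(G_p,M)$, then $\sL_{x,p}(W)=H^1_\ur(G_p,W)$ and the factor at $p$ is $1$.

It remains to treat an active prime $p$, with $c=c(y)$.
Evaluation at $\tau_p$ maps $\sL_{x,p}(W)$ to $W\cap\F_\ell\bar\delta_c$.
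The kernel consists of unramified classes $\xi$ with $\bar\phi_c(\xi(\Fr_p))=0$.
The group $H^1_\ur(G_p,W)=W/(\Fr_p-1)W$ has order $\#H^0(G_p,W)$, and the last condition defines a subgroup of index $\ell$ in it if $\bar\phi_c(W)\ne0$.
So the factor at $p$ is at most $\ell^{\epsilon_c(W)}$.
\end{proof}

The next lemma is the only place where we use the graph.

\begin{lemma}\label{lem_drift}
Suppose that $\TT$ is expanding, and let $W\subset M$ be a $G_\Q$-submodule.
Then either $\epsilon_o(W)\le0$ for every $o$, or $\sum_ow(o)\epsilon_o(W)<0$.
\end{lemma}

\begin{proof}
Let $P$ be the $G_\Q$-stable set of $c$ with $\epsilon_c(W)=1$, that is, with $\bar\delta_c\in W\subset\ker\bar\phi_c$.
Suppose that $c'$ is joined to some $c\in P$.
Since $\bar\phi_{c'}(\bar\delta_c)\ne0$, we have $\bar\phi_{c'}(W)\ne0$.
Since $\bar\phi_c(\bar\delta_{c'})\ne0$, we have $\bar\delta_{c'}\notin W$.
Hence $\epsilon_{c'}(W)=-1$.
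It follows that $P$ is independent and that $\sum_ow(o)\epsilon_o(W)\le w(P)-w(\partial P)$.
This is negative unless $P$ is empty.
\end{proof}

\subsection{Distribution of the local conditions}

The condition $\sL_{x,p}$ depends only on $x$ modulo $p^2$.
Let $\nu_p(\sL_p)$ be the proportion of classes in $(\Z/p^2\Z)^N$ that give the condition $\sL_p$.
If $y\in Y_o(\F_p)$, then the classes that reduce to $y$ and satisfy $\ord_p\Delta=1$ have proportion $p^{-N}(1-p^{-1})$.

We use the Chebotarev density theorem for schemes of finite type over $\Z$ \cite[Chapter 9]{Serre}.
After partial summation, it gives the following for each conjugacy class $\mathfrak c$ in the image of $\rho_o$:
\begin{equation}\label{eq_Cheb}
\sum_{p\le H}p^{-N}\,\#\{y\in Y_o(\F_p)\text{ with Frobenius class }\mathfrak c\}\sim\frac{\#\mathfrak c}{\#\operatorname{im}\rho_o}\log\log H.
\end{equation}

\begin{proposition}\label{prop_equi}
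The family $(\sL_x)_{x\in\cF}$ satisfies the hypotheses of Theorem \ref{thm_KS}, with $h(x)=C_1\max(1,|x_1|,\dots,|x_N|)^{\deg\Delta}$ for a large constant $C_1$.
\end{proposition}

\begin{proof}
Every $p$ with $\sL_{x,p}\ne H^1_\ur(G_p,M)$ divides $\Delta(x)$, so $h$ has the required size.
Since $\#D(\F_p)=O(p^{N-1})$, hypothesis (2) holds.
The choice of the $Y_o$ gives $\nu_p(\emptyset)=O(p^{-2})$.
The proportion of $\cF(B)$ lying in a given union of classes modulo $q^2\le B$ differs from the density of that union by $O(q^2/B)$.
This gives (1) for large $H$, if $c$ is small enough.
After decreasing $c$, only $q=1$ occurs for the remaining $H$.

For (3), consider the following sets of pairs, which we call cells:
\begin{itemize}
\item the pairs $(p,H^1_\ur(G_p,M))$ with $\Fr_p$ in a given conjugacy class of $\Gal(F/\Q)$;
\item the pairs $(p,\sL_y)$ with $y\in Y_o(\F_p)$ of a given Frobenius class, for a given $o$.
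\end{itemize}
Let $(p,\sL_y)$ and $(q,\sL_{y'})$ lie in one cell of the second kind.
Then $\eta(y)=\eta(y')$, and by Lemma \ref{lem_local} some $\sigma\in G_\Q$ carries $(\Fr_p|_F,c(y))$ to $(\Fr_q|_F,c(y'))$.
In particular $p\equiv q\pmod\ell$, so there is an isomorphism $\bar G_p\to\bar G_q$ sending $\Fr_p$ to $\Fr_q$ and $\tau_p$ to $\tau_q$.
By Construction \ref{con_L}, this isomorphism and $\sigma$ define a weak equivalence.
The same argument applies to cells of the first kind.

Every pair $(p,\sL_p)$ with $\sL_p\ne\emptyset$ and $\nu_p(\sL_p)>0$ belongs to a cell.
So a weak equivalence class either has total mass zero or contains a whole cell.
The mass of the part of a cell with $p\le H$ is $\gg\log\log H$ for large $H$, by the Chebotarev theorem for $F$ or by \eqref{eq_Cheb}.
Decreasing $c$ once more gives (3).
\end{proof}

\begin{lemma}\label{lem_Turan}
On $\cF(B)$, the function $\omega_o$ has mean asymptotic to $w(o)\log\log B$ and variance $O(\log\log B)$.
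\end{lemma}

\begin{proof}
The primes greater than $B^{1/10}$ contribute $O(1)$ to $\omega_o(x)$, since they divide the nonzero integer $\Delta(x)=O(B^{\deg\Delta})$.
Let $\pi_p$ be the density of the set of $x$ for which $p$ is active of type $o$.
By \eqref{eq_Cheb} and the definition of $w$, we have $\sum_{p\le B^{1/10}}\pi_p\sim w(o)\log\log B$.
For distinct primes $p,q\le B^{1/10}$, the proportion of $\cF(B)$ for which $p$ is active of type $o$ is $\pi_p+O(B^{-3/5})$, and the proportion for which both are is $\pi_p\pi_q+O(B^{-3/5})$.
There are at most $B^{1/5}$ such pairs, so the lemma follows on expanding the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
Put $R(x)=\#\Sel(\sL_x)/\cT(\sL_x)$ and $f(x)=\sum_W\max(f_W(x),0)$.
Propositions \ref{prop_descent} and \ref{prop_ratio} give
\begin{equation}\label{eq_rank}
\dim_EH^1(G_\Q,V_x)\le\log_\ell R(x)+\dim M+f(x).
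\end{equation}
Fix $W$. By Lemmas \ref{lem_drift} and \ref{lem_Turan}, either $f_W\le0$ everywhere, or for large $B$ the function $f_W$ has mean $-b$ on $\cF(B)$, where $b\asymp\log\log B$, and variance $O(b)$.
In the second case, the inequality $\max(f_W,0)\le(f_W+b)^2/b$ shows that $\max(f_W,0)$ has bounded mean.
Chebyshev's inequality shows that $f_W>0$ on a proportion $O(1/b)$ of $\cF(B)$.
There are finitely many $W$, so $f$ has bounded mean and vanishes on a set of density $1$.

By Proposition \ref{prop_equi} and Theorem \ref{thm_KS}, the mean of $R^\kappa$ on $\cF(B)$ is at most $\exp\exp(C'\kappa)$.
Taking $\kappa=1$ bounds the mean of the right side of \eqref{eq_rank}.
Taking $\kappa=(\log r)/C'$ shows that $\log_\ell R\ge r$ on a proportion at most $e^r\,r^{-r(\log\ell)/C'}$ of $\cF(B)$.
With \eqref{eq_rank}, this proves the second assertion.
\end{proof}

\section{The Dwork family}\label{sec_Dwork}

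Let $\ell=2m+1$ be an odd prime, let $n=\ell-2$, and let $K=\Q(\mu_\ell)$.
The family \eqref{eq_Dwork} is smooth and proper over $\Z[1/\ell,t,(t^\ell-\ell^\ell)^{-1}]$.
So the spaces $V_\ell(X_t)$ form a lisse sheaf over this ring, pure of weight $-1$ by \cite{WeilII}.

The characters of $\Gamma$ are indexed by the vectors $a\in(\Z/\ell\Z)^\ell$ with $\sum a_i=0$, taken modulo $(1,\dots,1)$.
Fix such a vector.
If $a=0$, let $k=\Q$ and $E=\Q_\ell$. Otherwise let $k=K$ and $E=\Q_\ell(\mu_\ell)$.
The $a$-eigenspace of $\Gamma$ is a lisse $E$-sheaf over $\cO_k[1/\ell,t,(t^\ell-\ell^\ell)^{-1}]$.
We write $V_a$ for its generic stalk, a representation of $G_{k(t)}$, and we assume that $V_a\ne0$.

\subsection{The lattice of vanishing cycles}

We recall Katz's description of the geometric monodromy \cite[Lemma 3.1 and Theorem 5.3]{Katz}.
For a suitable primitive $\ell$th root of unity $\zeta\in\bar\Q_\ell$, write
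\begin{equation}\label{eq_fg}
\frac{\prod_{i=1}^\ell(z-\zeta^{a_i})}{z^\ell-1}=\frac{f(z)}{g(z)}
\end{equation}
with $f$ and $g$ monic and coprime.
Then $\dim V_a=\deg f$.
Over $\C$ and away from $t=0$, the local system $V_a$ is the pullback along $u=(t/\ell)^\ell$ of the hypergeometric local system attached to $f$ and $g$.
By Levelt's theorem \cite[Proposition 3.3 and Theorem 3.5]{BH}, this local system is irreducible, and its monodromies about $u=0,1,\infty$ are $\beta$, $\alpha\beta^{-1}$ and $\alpha^{-1}$, where $\alpha$ and $\beta$ are the companion matrices of $f$ and $g$.
These matrices have entries in $E$, so the description is valid over $E$.

The matrix $\alpha-\beta$ has rank one, so $\alpha\beta^{-1}=1+\delta\otimes\psi$ for some $\delta\in V_a$ and $\psi\in V_a^*$.
Its determinant is $\zeta^{\sum a_i}=1$, so $\psi(\delta)=0$.
We also have $\beta^\ell=1$.
For $j\in\Z/\ell\Z$, put $\delta_j=\beta^j\delta$ and $\psi_j=\psi\beta^{-j}$.
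The local monodromies of $V_a$ about the $\ell$ points of $\ell\mu_\ell$ are then the transvections
\[ \tau_j=1+\delta_j\otimes\psi_j, \]
and they topologically generate the geometric monodromy group.
The span of the $\delta_j$ is stable under $\alpha$ and $\beta$, so it equals $V_a$.

\begin{lemma}\label{lem_Newton}
The element $\varpi=\sum_i\zeta^{a_i}$ is nonzero and divisible by $\lambda$.
For $i\ne j$, we have $\psi_i(\delta_j)\in\varpi\cO^\times$.
\end{lemma}

\begin{proof}
We have $\varpi\equiv\ell\equiv0\pmod\lambda$.
If $\varpi=0$, then the $a_i$ are pairwise distinct. This gives $f=1$, contrary to $V_a\ne0$.

Since $\alpha=\beta+\delta\otimes\psi\beta$, the formula for the determinant of a rank one perturbation and \eqref{eq_fg} give
\[ 1-\sum_{j\ge1}\psi(\beta^j\delta)z^j=\frac{\det(1-z\alpha)}{\det(1-z\beta)}=\frac{\prod_i(1-\zeta^{a_i}z)}{1-z^\ell}. \]
So for $0<j<\ell$ we have $\psi(\beta^j\delta)=\pm e_j$, where $e_j$ is the $j$th elementary symmetric function of the $\zeta^{a_i}$.
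For $0<j<\ell$, the power sum $p_j=\sum_i\zeta^{ja_i}$ is a Galois conjugate of $\varpi$, so it has the same valuation.
Newton's identity reads
\[ je_j=(-1)^{j-1}p_j+\sum_{i=1}^{j-1}(-1)^{i-1}e_{j-i}\,p_i. \]
By induction on $j$, the sum on the right is divisible by $\varpi^2$, and so $e_j\in\varpi\cO^\times$.
Finally, $\psi_i(\delta_j)=\psi(\beta^{j-i}\delta)$.
\end{proof}

Put $T_a=\sum_j\cO\delta_j$ and $\phi_j=\varpi^{-1}\psi_j$.
By Lemma \ref{lem_Newton},
\begin{equation}\label{eq_complete}
\tau_j=1+\varpi\,\delta_j\otimes\phi_j,\qquad\phi_j(\delta_j)=0,\qquad\phi_i(\delta_j)\in\cO^\times\text{ for }i\ne j.
\end{equation}
In particular $\delta_j\in T_a$ and $\phi_j\in T_a^*$ are primitive, and the geometric monodromy group preserves $T_a$ and acts trivially on $T_a/\lambda T_a$.

\begin{proposition}\label{prop_lattice}
The lattice $T_a$ is stable under $G_{k(t)}$, and $G_{K(t)}$ acts on $T_a/\lambda T_a$ by scalars.
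\end{proposition}

\begin{proof}
Let $\sigma\in G_{k(t)}$, and let $j\mapsto j'$ be the permutation of the punctures that it induces.
There are elements $\gamma_j$ of the geometric monodromy group such that $\sigma\tau_j\sigma^{-1}=\gamma_j\tau_{j'}^{\chi}\gamma_j^{-1}$, where $\chi\in\Z_\ell^\times$ is the value at $\sigma$ of the cyclotomic character.
Hence there are $u_j\in E^\times$ with
\[ \sigma\delta_j=u_j\gamma_j\delta_{j'},\qquad\phi_j\sigma^{-1}=\chi u_j^{-1}\phi_{j'}\gamma_j^{-1}. \]
For $i\ne j$, this gives
\begin{equation}\label{eq_u}
\phi_i(\delta_j)=\chi\,u_i^{-1}u_j\cdot\phi_{i'}(\gamma_i^{-1}\gamma_j\delta_{j'}).
\end{equation}
The last factor is congruent to $\phi_{i'}(\delta_{j'})$ modulo $\lambda$, so it is a unit.
Therefore all the $u_j$ have the same valuation.
The vectors $\gamma_j\delta_{j'}$ generate $T_a$ by Nakayama's lemma, so $\sigma T_a=u_0T_a$.
As $G_{k(t)}$ is compact, $\det\sigma$ is a unit. So $u_0$ is a unit and $\sigma T_a=T_a$.

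If $\sigma\in G_{K(t)}$, then $j'=j$ and $\chi\equiv1\pmod\lambda$.
Now \eqref{eq_u} gives $u_i\equiv u_j\pmod\lambda$, so $\sigma$ acts on $T_a/\lambda T_a$ as $\bar u_0$.
\end{proof}

\subsection{The Galois action at the nodes}

\begin{proposition}\label{prop_sign}
\begin{enumerate}
\item For each $j$, the decomposition group in $G_{K(t)}$ at the $j$th puncture acts trivially on $V_a/\ker\phi_j$.
\item Suppose that $a=0$. Then the decomposition group in $G_{\Q(t)}$ at $t=\ell$ acts on the corresponding quotient of $V_0$ by the nontrivial character of $\Gal(\Q(\sqrt{(-1)^m\ell})/\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The singular points of $X_\ell$ are given by $z_1^\ell=\cdots=z_\ell^\ell=z_1\cdots z_\ell$.
They form a free $\Gamma$-orbit containing $P_0=(1:\cdots:1)$.
In the coordinates $z_i=1+y_i$ with $\sum y_i=0$, the quadratic part of the equation at $P_0$ is $\frac{\ell^2}2\sum y_i^2$.
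This is a multiple of the root lattice $A_{\ell-1}$, which has rank $2m$ and determinant $\ell$.
So $P_0$ is an ordinary double point, and the two families of maximal linear subspaces on its projectivized tangent cone have field of definition $\Q(\sqrt{(-1)^m\ell})\subset K$.
Every fibre $X_{t_0}$ with $t_0\in\ell\mu_\ell$ is isomorphic to $X_\ell$ over $K$, and all its singular points are $K$-rational.

The theory of vanishing cycles \cite[XV, \S\S2.2 and 3.1]{SGA7} gives an exact sequence
\[ H^n(X_{t_0,\bar\Q},\Q_\ell(m))\longrightarrow V_\ell(X_t)\longrightarrow\bigoplus_P\Phi_P, \]
where $X_t$ is the generic fibre and $P$ runs over the singular points of $X_{t_0}$.
It is equivariant for $\Gamma$ and for the decomposition group at $t_0$.
Each $\Phi_P$ has dimension one, and the stabilizer of $P$ acts on it by the sign of its action on the two families of linear subspaces at $P$.
Inertia acts trivially on the first term.
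So $V_a/\ker\phi_j$, which is the quotient of $V_a$ by its inertia invariants, is a subquotient of the $a$-eigenspace of $\bigoplus_P\Phi_P\otimes E$.

Over $K$, the decomposition group acts trivially on $\bigoplus_P\Phi_P$. This proves (1).
For $t_0=\ell$, projection identifies $(\bigoplus_P\Phi_P)^\Gamma$ with $\Phi_{P_0}$, compatibly with the decomposition group over $\Q$. This proves (2).
\end{proof}

\section{Hyperplane arrangements}\label{sec_arr}

In this section $\ell=2$.
Let $n$ be odd, and let $S$ be a set of even cardinality $s\ge n+3$.
We consider two affine spaces whose points $x$ parametrize a vector space $\mathcal E_x$ with linear forms $(L_i)_{i\in S}$.
In each case we attach a polynomial $\Delta_I$ to every subset $I\subset S$ of size $n+1$.
\begin{enumerate}
\item[(A)] The point $x$ is a $d\times(n+d+1)$ matrix $Q$, and $S$ is a subset of its set of columns. The space $\mathcal E_x$ is $\ker Q$, and $L_i$ is the $i$th coordinate. The polynomial $\Delta_I$ is the minor of $Q$ obtained by deleting the columns in $I$.
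\item[(B)] The point $x$ is a tuple $(L_i)_{i\in S}$ of linear forms on $\mathcal E_x=\A^{n+1}$, and $\Delta_I=\det(L_i)_{i\in I}$.
\end{enumerate}
In both cases the $\Delta_I$ are absolutely irreducible and pairwise non-proportional.
Wherever one of them is nonzero, $\mathcal E_x$ has dimension $n+1$, and $\Delta_I(x)=0$ if and only if the forms $(L_i)_{i\in I}$ are dependent.
Put $\Delta=\prod_I\Delta_I$, so that $\cC$ is the set of subsets $I$, with trivial Galois action.

For $x\in U$, let $P_x\subset\PP(\mathcal E_x)$ be the complement of the hyperplanes $L_i=0$.
Let $\cK$ be the rank one $\Z_2$-sheaf on $P_x$ defined by the double cover $w^2=\prod_{i\in S}L_i$ and the sign character.
Over $U$, the hyperplanes form a relative normal crossings divisor along which $\cK$ is tame.
So the geometric cohomology groups
\[ T_x=H^n\big(P_x,\cK(\tfrac{n+1}2)\big)/\text{torsion} \]
are the stalks of a lisse sheaf $\TT_S$ on $U$.

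The sheaf $\cK$ has monodromy $-1$ about each hyperplane, so the maps $H^i_c(P_x,\cK\otimes\Q_2)\to H^i(P_x,\cK\otimes\Q_2)$ are isomorphisms.
Since $P_x$ is affine, these groups vanish for $i\ne n$.
By \cite[\S3.3]{WeilII} and Poincar\'e duality, $\TT_S\otimes\Q_2$ is pure of weight $-1$ and has a perfect alternating pairing $\langle-,-\rangle$ with values in $\Q_2(1)$.
For any arrangement, inclusion--exclusion gives the Euler characteristic
\begin{equation}\label{eq_chi}
e(P_x)=\sum_{J\subset S}(-1)^{\#J}\,e\Big(\bigcap_{i\in J}\{L_i=0\}\Big).
\end{equation}
For $x\in U$ this equals $(-1)^n\binom{s-2}n$. So $\TT_S$ has rank $\binom{s-2}n>0$.

\begin{lemma}\label{lem_arr}
The group $\cG$ acts trivially on $M=T/2T$.
If $\tau_I$ is the local monodromy about $\Delta_I=0$, then $\tau_I-1$ has rank at most one.
\end{lemma}

\begin{proof}
The module $M$ is a subquotient of $H^n(P_x,\F_2)$, for $x$ the geometric generic point.
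By Brieskorn's theorem \cite{Brieskorn}, this group is spanned by cup products of the Kummer classes of the functions $L_i/L_j$.
These classes are fixed by $\cG$, which proves the first assertion.

For the second, work over a small complex disc that meets $\Delta_I=0$ transversally at a point $x_0$ where no other $\Delta_J$ vanishes.
The hyperplanes indexed by $I$ meet in a single point of $\PP(\mathcal E_{x_0})$, and away from this point the arrangement is a relative normal crossings divisor.
Extend $\cK\otimes\Q_2$ by zero to the projective bundle over the disc.
Up to shift the result is perverse, because the open immersion is affine.
Its complex of vanishing cycles is then perverse up to shift \cite[\S5.2]{Dimca} and supported at one point, so it is a single vector space $\Phi$ in degree $n$.
For $x\ne x_0$ in the disc, we obtain an exact sequence
\[ H^n_c(P_{x_0},\cK\otimes\Q_2)\to H^n_c(P_x,\cK\otimes\Q_2)\to\Phi, \]
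and $\dim\Phi=|e(P_x)-e(P_{x_0})|$.
Only the term $J=I$ of \eqref{eq_chi} differs between $x$ and $x_0$, so $\dim\Phi=1$.
The image of the first map is fixed by $\tau_I$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop_arr}
The sheaf $\TT_S$ is an expanding nodal family.
\end{proposition}

\begin{proof}
We have already checked (N1) and (N2).
By Lemma \ref{lem_arr}, the map $\gamma\mapsto(\gamma-1)/2\bmod2$ is a homomorphism from $\pi_1(U(\C))$ to the additive group $\End(M)$.
Let $N_I$ be the image of $\tau_I$.
Fix $i\in S$, and consider the loop in $U(\C)$ that multiplies the $i$th column of $Q$ in case (A), or the form $L_i$ in case (B), by $u$, as $u$ runs once round the unit circle.
Along this loop the arrangement is constant and $\prod L_i$ is multiplied by $u^{\pm1}$.
Its monodromy is therefore induced by $w\mapsto-w$, and equals $-1$.
The group $H_1(U(\C),\Z)$ is generated by the loops about the divisors $\Delta_I=0$.
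So there is a subset $\mathcal I\subset\cC$ with
\begin{equation}\label{eq_relation}
\mathrm{id}_M=\sum_{I\in\mathcal I}N_I.
\end{equation}
The sheaf $\TT_S$ is equivariant for permutations of $S$.
Hence each permutation $\pi$ induces an automorphism of $M$ that conjugates every $N_I$ to $N_{\pi I}$.
As $M\ne0$, it follows from \eqref{eq_relation} that all the $N_I$ are nonzero.
By Lemma \ref{lem_arr}, we get $\tau_I=1+2\,\delta_I\otimes\phi_I$ with $\delta_I$ and $\phi_I$ primitive.
Since $\tau_I$ is symplectic, $\phi_I$ is a multiple of $\langle-,\delta_I\rangle$. This proves (N3).

Let $g\in Z_I$, let $\chi$ be the value at $g$ of the cyclotomic character, and write $g\delta_I=u\delta_I$.
The pairing shows that $\phi_Ig^{-1}=u\chi^{-1}\phi_I$.
The identity $g(\tau_I-1)g^{-1}=\chi\cdot(\tau_I-1)$ then gives $u^2=\chi^2$.
So $\phi_Ig^{-1}=\pm\phi_I$, which is (N4).

We turn to the graph.
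The condition $\bar\phi_I(\bar\delta_J)\ne0$ is equivalent to $N_IN_J\ne0$, so it is invariant under permutations of $S$.
Some permutation interchanges $I$ and $J$, so this condition holds if and only if $I$ and $J$ are joined.
Squaring \eqref{eq_relation} shows that there is at least one edge.
The graph is vertex-transitive, so it is regular of some degree $b>0$.
If $J$ and $J'$ are joined, then \eqref{eq_relation} gives
\[ 0\ne\bar\phi_J(\bar\delta_{J'})=\sum_{I\in\mathcal I}\bar\phi_J(\bar\delta_I)\,\bar\phi_I(\bar\delta_{J'}). \]
So every edge lies in a triangle.

Let $P$ be a nonempty independent set.
There are $b\cdot\#P$ edges between $P$ and $\partial P$.
A vertex of $P$ lies in a triangle, so some edge has both ends in $\partial P$.
Hence $b\cdot\#\partial P>b\cdot\#P$.
Every vertex has weight $1$, so $\TT_S$ is expanding.
\end{proof}

\section{Proofs of the main theorems}\label{sec_proofs}

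In each case we apply Theorem \ref{thm_criterion} to finitely many expanding nodal families.
Both of its conclusions are preserved under finite direct sums, so the bound $O(r^{-cr})$ stated in the introduction follows as well.

\begin{proof}[Proof of Theorem \ref{thm_mirror}]
Take $N=1$ and $\Delta=t^\ell-\ell^\ell$.
By Proposition \ref{prop_lattice}, the lattice $T_0$ defines a lisse sheaf on $U$, whose stalks are lattices in the $V_\ell(X_t)^\Gamma$.
It satisfies (N1).
It satisfies (N2), because $G_K$ acts on $M$ through $\F_\ell^\times$ and $[K:\Q]=\ell-1$.
Conditions (N3) and (N4) follow from \eqref{eq_complete} and Proposition \ref{prop_sign}.

By \eqref{eq_complete}, the graph on $\cC=\ell\mu_\ell$ is complete.
There are two Galois orbits, namely $\{\ell\}$ and its complement, which has $\ell-1\ge2$ elements.
By Proposition \ref{prop_sign}, their weights are $1/2$ and $1$ respectively.
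The only nonempty Galois-stable independent set is $P=\{\ell\}$, and $w(\partial P)=1>1/2=w(P)$.
So the family is expanding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_full}]
Take $N=\ell-1$.
For $\sigma\in\Gal(K/\Q)$ put $t_\sigma=\sum_ix_i\sigma(\zeta_\ell)^i$, and let $\Delta=\prod_\sigma(t_\sigma^\ell-\ell^\ell)$.
The linear forms $t_\sigma$ are independent, and $\cC$ consists of the hyperplanes $t_\sigma=t_0$ with $t_0\in\ell\mu_\ell$.

Fix $a$ with $V_a\ne0$.
Pull the sheaf defined by $T_a$ back along $t=t_1$ to $U\otimes\cO_K$, and let $\TT$ be its direct image under the finite \'etale map $U\otimes\cO_K\to U$.
The stalk $V_x$ is induced from the $a$-eigenspace of $V_\ell(X_t)\otimes E$, viewed as a representation of $G_K$.
By Shapiro's lemma and summation over $a$, it suffices to show that $\TT$ is an expanding nodal family.

Condition (N1) is preserved by pullback and by finite \'etale direct image.
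The module $M$ is induced from a module on which $G_K$ acts by scalars, so (N2) holds.
Over $K$, the sheaf $\TT$ is a direct sum indexed by $\sigma$, and the summand indexed by $\sigma$ is the pullback along $t_\sigma$ of the $\sigma$-conjugate of $T_a$.
The inertia group of the hyperplane $t_\sigma=t_0$ acts on this summand as in \eqref{eq_complete}, and trivially on the others. This gives (N3).
The decomposition group of this hyperplane acts trivially on $K$, so $\eta_c$ is trivial by Proposition \ref{prop_sign}(1). This gives (N4).

Every orbit in $\cC$ has $\ell-1$ elements and weight $1$, so $w$ is proportional to cardinality.
The graph is a disjoint union of complete graphs on $\ell$ vertices, one for each $\sigma$.
A nonempty independent set $P$ therefore satisfies $\#\partial P=(\ell-1)\#P>\#P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quadrics}]
Since $n$ is odd, $H^n(\PP^n,\Q_2)=0$.
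So $V_2(Y_L)$ is the stalk at $L$ of $\TT_S\otimes\Q_2$ in case (B) of \S\ref{sec_arr}, and part (2) follows from Proposition \ref{prop_arr}.

For part (1) we decompose the cohomology as in \cite{Terasoma}.
The map $(z_j)\mapsto(z_j^2)$ identifies $\PP(\ker Q)$ with the quotient of $X_Q$ by the group of sign changes.
The characters of this group correspond to the sets $S$ of columns with $\#S$ even.
The stabilizer of a point is generated by the sign changes of its vanishing coordinates.
So the $S$-eigensheaf of the direct image of $\Q_2$ is the extension by zero of the sheaf $\cK\otimes\Q_2$ attached to the arrangement $(L_i)_{i\in S}$.
If $S$ is empty, it has no cohomology in degree $n$.
If $2\le\#S\le n+1$, then the complement of the arrangement is the product of a torus and an affine space, and $\cK$ is a nontrivial Kummer sheaf on it, so its rational cohomology vanishes.
Hence $V_2(X_Q)$ is the direct sum of the stalks at $Q$ of the sheaves $\TT_S\otimes\Q_2$ of case (A), over the even sets $S$ with $\#S\ge n+3$.
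The matrices whose maximal minors are all nonzero have density $1$, so part (1) also follows from Proposition \ref{prop_arr}.
\end{proof}

\end{document}
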